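# Local data of elliptic curves with torsion over arbitrary p-adic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barrios and Roy determined the Kodaira type, conductor exponent and Tamagawa number, at the additive primes, of elliptic curves over $\mathbb Q$ with non-trivial torsion. We do this at every prime of every number field, with no restriction on ramification. The main tool is a formula for the conductor and Kodaira type of an arbitrary elliptic curve in residue characteristic 2. We also find, for every finite group $T$, the optimal upper bound for the conductor exponent $f$ of a curve containing $T$. In particular, $|T|\,(f-2)\le 16\,v(p)$.

## 1. Introduction

Let $K$ be a complete discretely valued field of characteristic 0, with normalised valuation $v$, ring of integers $\mathcal O$, uniformiser $\pi$, and perfect residue field $k$ of characteristic $p>0$. Put $e=v(p)$, and write $x\sim y$ if $v(x/y-1)>0$. The *local data* of an elliptic curve $E/K$ are its Kodaira type, conductor exponent $f$ and Tamagawa number $c$.

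### 1.1. Previous results

Tate's algorithm [S1, IV.9] computes the local data of any one curve. Barrios and Roy [BR] expressed them in terms of the parameters of the torsion families over $\mathbb Q$. Barrios and Cullinan [BC] treated isogenous families, again over $\mathbb Q$. Over more general fields, Kozuma [Ko] studied curves with a point of order 3, and Melistas [Me] restricted the Kodaira types compatible with a torsion point.

The difficult case is that of ramified fields with $p=2$.

- Papadopoulos's tables [Pa] start from a minimal model and need further tests to separate the types.
- The tables for quadratic twists in [B+] assume $K=\mathbb Q_2$ when $p=2$.
- Lorenzini [Lo] and Wang [Wa] treat curves that become semistable over a quadratic extension.
- Praveen [Pr] recovers the type from torsion points, but takes $f$ as an input and excludes potentially good reduction of type $\mathrm I_n^*$.

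The general conductor bound is $f\le 2+3v(3)+6v(2)$, due to Lockhart–Rosen–Silverman and Brumer–Kramer [LRS, BK]. Flexor and Oesterlé [FO] proved $|E(K)_{\rm tors}|\le48e$ for additive reduction. I know of no earlier conductor bound over ramified fields that decreases with the $p$-power torsion.

### 1.2. A formula for the local data

Let $E:y^2=F(x)$, with $F$ a monic cubic. The equation need not be integral or minimal. Put
$$\nu=\max(0,-v(j)),\qquad \Theta=v(\Delta)-\nu=\min\bigl(v(\Delta),3v(c_4)\bigr).$$
For $r\in K$ write
$$F(x+r)=x^3+Ax^2+Bx+C.$$
Then $4AC-B^2=\psi(r)$, where $\psi=2FF''-F'^2$ is the 3-division polynomial.

**Definitions for $p=2$.** Since $k$ is perfect, successive approximation writes any $z\in K$ as
$$z=\hat z^2+z^\circ,\qquad\text{with } v(z^\circ)\text{ odd or } v(z^\circ)\ge v(4\hat z^2).$$
The truncated quadratic defect of $z$ is
$$\partial(z)=\min\bigl(v(z^\circ),v(4\hat z^2)\bigr)=\min\Bigl(v(4z),\ \sup_{y\in K}v(z-y^2)\Bigr).$$
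For $z\ne0$ put $\operatorname{sw}(z)=v(4z)-\partial(z)\in[0,2e]$. This is positive exactly when $\partial(z)$ is odd, and equals $2e$ exactly when $v(z)$ is odd. Put $\operatorname{sw}(0)=0$. Now define
$$d_2=\partial(A),\qquad d_6=\partial(C),\qquad d_8=\min\bigl(v(\psi(r)),\tfrac23\Theta\bigr),$$
$$\boxed{M=\min\bigl(2d_6,\ \tfrac32d_8,\ 2d_2+d_8\bigr),\qquad \varepsilon=\min(6d_2,M).}$$
Call $r$ a *centre* if $d_8=\frac23\Theta$ or $d_8\notin4\mathbb Z$.

**Definitions for odd $p$.** Put $M=\varepsilon=\min(2v(C),\Theta)$. Call $r$ a *centre* if $2v(C)\ge\Theta$, or if $p=3$ and $3\nmid v(C)$.

Centres always exist, and Lemma 1 shows how to find one.

**Theorem A.** *Let $r$ be a centre, and put $n=\nu+M-\varepsilon$.*

1. *The minimal discriminant has valuation $v(\Delta)-12\lfloor\varepsilon/12\rfloor$, and the Kodaira type is as follows.*

| $\varepsilon \bmod 12$ | 0 | 2 | 3 | 4 | 6 | 8 | 9 | 10 |
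|---|---|---|---|---|---|---|---|---|
| type | $\mathrm I_\nu$ | II | III | IV | $\mathrm I_n^*$ | IV\* | III\* | II\* |

2. *If the reduction is additive, then $f=2+\Theta-M$.*

3. *We have $c=1$ for* II, II\* *and $c=2$ for* III, III\*. *For* IV, IV\*, *we have $c=3$ if $C$ is a square, and $c=1$ otherwise. For $\mathrm I_n^*$:*

   - *If $p$ is odd and $n=0$, then $c=|E(K)[2]|$.*
   - *If $p$ is odd and $n>0$, then $c=4$ if $\Delta c_6^n$ is a square, and $c=2$ otherwise.*
   - *If $p=2$ and $n=0$, then $c-1$ is the number of roots in $k$ of $X^3+\pi^{-\varepsilon/6}A^\circ X^2+\pi^{-\varepsilon/2}C^\circ$.*
   - *If $p=2$, $n>0$ and $3d_6>2n+9d_2$, then $c=4$ if the conic $Y^2=AX^2+BXZ+CZ^2$ has a $K$-point, and $c=2$ otherwise. If the inequality fails, replace $r$ by $r+z$ with $z^2\sim C^\circ/A^\circ$, keeping $n$ fixed. After finitely many such steps it holds, and the same criterion applies.*

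*For $p=2$, the theorem also holds at any $r$ for which $2d_6$ or $2d_2+d_8$ is strictly smaller than the other two terms defining $M$.*

The new case is $p=2$. The odd case is essentially classical and is included for completeness. The adjustment of $r$ in the last item is a shortened form of Tate's subprocedure, and is needed only for $c$.

If $r$ is a centre for $E$, then $\theta r$ is a centre for the twist $y^2=\theta^3F(x/\theta)$, with coefficients $(\theta A,\theta^2B,\theta^3C)$. So Theorem A also handles all quadratic twists over every 2-adic field.

### 1.3. Curves with a torsion point

A curve with non-trivial torsion has a point of prime order $\ell$. If $\ell\ge5$, additive reduction forces $p=\ell$, and then $M=\varepsilon=\Theta$. The next theorem treats $\ell=2$ and $\ell=3$.

**Theorem B.**

**(a)** *Let $E:y^2=x(x^2+ax+b)$ and $D=a^2-4b$. If $p$ is odd, then $M=\varepsilon=\Theta=\min(6v(a),3v(b))$. If $p=2$, put*
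$$w=v(16D/b),\qquad w'=12e-w,\qquad s=\operatorname{sw}(a),\qquad s'=\operatorname{sw}(-2a).$$
*The first applicable row below gives the type, the value of $f$, and a point $r$ at which Theorem A applies.*

| | condition | type | $f$ | $r$ |
|---|---|---|---|---|
| (i) | $w<2s$ | $\mathrm I^*_{4s-2w}$ | $2+2s$ | $0$ |
| (ii) | $w'<2s'$ | $\mathrm I^*_{4s'-w'}$ | $2+2s'$ | $-a/2$ |
| (iii) | $v(b)$ odd | III, III\* for $v(b)\equiv1,3 \pmod 4$ | $2+w$ | $0$ |
| (iv) | $v(D)$ odd, $w'\le3s'$ | $\mathrm I^*_{6s'-2w'}$ | $2+w'$ | $-a/2$ |
| (v) | $v(D)$ odd | II\*, $\mathrm I_0^*$, II for $w'\equiv1,3,5\pmod 6$ | $2+w'$ | $-a/2$ |
| (vi) | otherwise | by Theorem A | by Theorem A | a centre |

*If $s=0$ in (i), or $s'=0$ in (ii), the reduction is instead multiplicative, of type $\mathrm I_{-2w}$ or $\mathrm I_{-w'}$ respectively. In the additive case of (i), $c=4$. In the additive case of (ii) with $w'<s'$, we have $c=4$ exactly when the quaternion algebra $(-2a,D)$ splits.*

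*In (vi), a centre is reached from $0$ in at most $2e$ steps of Lemma 1. For $K=\mathbb Q_2$ one can take $r=2^{v(b)/2}$ if $w\le6$, and $r=-a/2$ otherwise.*

**(b)** *Let $E:y^2+axy+by=x^3$ and $w=v(a^3/b-27)$.*

- *If $w<0$, the reduction is split of type $\mathrm I_{-3w}$.*
- *If $w\ge0$ and $v(b)\equiv1$ or $2\pmod3$, the type is* IV *or* IV\* *respectively, with $f=2+w$ and $c=3$.*
- *If $w\ge0$ and $3\mid v(b)$, scale so that $v(b)=0$. For $p\ne3$ the type is $\mathrm I_w$. For $p=3$ put $\varphi(z)=2z^3+az^2-b$. Then Theorem A holds with*
$$\Theta=\min(w,6e),\qquad \nu=w-\Theta,\qquad M=\varepsilon=\max_{z\in\mathcal O}\ \min\bigl(2v(\varphi(z)),\Theta\bigr),$$
*and $r=-z^2$ is a centre for any maximising $z$.*

The elementary cases of (b) are known; compare [Ko]. Taking $K=\mathbb Q_p$, Theorems A and B cover every curve and prime treated in [BR]. Corollary 3 extends to number fields their criterion for a curve with a 3-torsion point to have global Tamagawa number 1.

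### 1.4. The optimal conductor bound for each torsion group

**Theorem C.** *Let $E/K$ have additive reduction, and let $T\subset E(K)$ be a finite subgroup. If $p\ge5$ or $T$ is not a $p$-group, then $f=2$. Otherwise*
$$f-2\ \le\ \begin{cases}\dfrac{16e}{|T|}&\text{if } p=2 \text{ and } |T|\ge4,\\[2mm] \dfrac{9e}{|T|}&\text{if } p=3 \text{ and } T\ne0\text{ is cyclic},\\[2mm] \dfrac{27e}{2|T|}-1&\text{if } p=3 \text{ and } T\text{ is not cyclic}.\end{cases}$$
*For every group $T=\mathbb Z/p^m\times\mathbb Z/p^l$ covered by these three cases, equality holds for some curve over some finite extension of $\mathbb Q_p$.*

For $|T|=p=2$, the known bound $f\le2+6e$ is attained by $y^2=x^3+\pi x$. For $e=1$, Theorem C gives:

- $f\le6$ for $\mathbb Z/4$ and $(\mathbb Z/2)^2$;
- $f\le4$ for $\mathbb Z/8$ and $\mathbb Z/2\times\mathbb Z/4$;
- $f\le5$ for $\mathbb Z/3$, and $f\le3$ for $\mathbb Z/9$.

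These are exactly the maxima in [BR].

**Example.** Take $y^2=x^3-x$ over $\mathbb Q_2(i)$, so $\Theta=12$. At $r=i$ we have $(A,B,C)=(3i,-4,(1-i)^2)$ and $(d_2,d_6,d_8)=(1,6,6)$. Thus $r$ is a centre, $M=8$ and $\varepsilon=6$. The type is $\mathrm I_2^*$, with $f=6$ and $c=4$. The curve contains $\mathbb Z/2\times\mathbb Z/4$, and equality holds in Theorem C.

## 2. Proof of Theorem A

We use Tate's algorithm and Ogg's formula as stated in [S1, IV.9, IV.11]. Reading the type from $\min v(a_i)/i$ is an idea of T. and V. Dokchitser [DD]. Congruences for $\psi(r)$ appear in [Pa], and distances between roots of $\psi$ in [Pr].

### 2.1. Centres

Let $(g,h)=(\psi,4)$ if $p=2$, and $(g,h)=(F,3)$ otherwise. Over a finite extension, $E$ has a semistable integral model, with $x=u^2x'+r_0$ and $12v(u)=\Theta$. On that model the roots of $g$ are integral, because the relevant division polynomial has unit leading coefficient.

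Hence any two roots of $g$ differ by an element of valuation at least $\Theta/6$. For any root $\rho$ it follows that
$$\min\bigl(v(g(r)),\,h\Theta/6\bigr)=h\min\bigl(v(r-\rho),\,\Theta/6\bigr).\tag{1}$$

**Lemma 1.** *For $p\ge5$, the point $r$ with $A=0$ is a centre. For $p\le3$, the centres are exactly the $r\in K$ maximising (1). If $r$ is not a centre, there is $z\in K$ with $z^h\sim-g(r)$, and replacing $r$ by $r+z$ increases (1).*

*Proof.* If $A=0$, then $C=-c_6/864$, and $2v(c_6)\ge\Theta$. This settles $p\ge5$.

Let $p\le3$. At a centre, $v(r-\rho)$ is at least $\Theta/6$ or is not an integer. In either case (1) is maximal.

At a non-centre, $v(r-\rho)$ is an integer less than $\Theta/6$, and $-g(r)\sim(\rho-r)^h$. Since $h$ is a power of $p$ and $k$ is perfect, $z$ exists and satisfies $z\sim\rho-r$. So (1) increases. It is bounded and takes discrete values, so the process ends. ∎

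### 2.2. Normalisation

Translate $x$ by $r$. If $p=2$, also substitute $y\mapsto y+\hat Ax+\hat C$, which gives
$$a_1=2\hat A,\quad a_2=A^\circ,\quad a_3=2\hat C,\quad a_4=B-2\hat A\hat C,\quad a_6=C^\circ,\quad b_8=\psi(r).$$
If $p$ is odd, keep $a_1=a_3=0$ and $(a_2,a_4,a_6)=(A,B,C)$.

**Lemma 2.** $\varepsilon=\min_i 12v(a_i)/i$.

*Proof.* Call the right side $\varepsilon_0$. Homogeneity gives $\Theta\ge\varepsilon_0$ and $v(b_8)\ge\frac23\varepsilon_0$.

For odd $p$ this gives $\varepsilon\ge\varepsilon_0$. By (1), all roots of $F(x+r)$ have valuation at least $\varepsilon/6$, so $\varepsilon_0\ge\varepsilon$.

For $p=2$, the number $2d_2+d_8$ is a weighted mean of $6d_2$ and $\frac32d_8$. Therefore
$$\varepsilon=\min(6d_2,2d_6,\tfrac32d_8)\ge\varepsilon_0.$$
If $\varepsilon_0$ is attained at some $i\ne4$, then $\min(6d_2,2d_6)=\varepsilon_0$. Otherwise $-a_4^2$ is the dominant term of
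$$b_8=b_2a_6-a_1a_3a_4+a_2a_3^2-a_4^2,$$
and $\frac32d_8=\varepsilon_0$. ∎

Rescaling by $\pi$ shifts $\Theta,M,\varepsilon$ by 12 and each $d_i$ by $i$. It preserves the hypotheses and conclusions of the theorem. So assume $0\le\varepsilon<12$. The model is then integral, and $\varepsilon\in\{0,2,3,4,6,8,9,10\}$. In every case below Tate's algorithm stops without rescaling, which proves the assertion about the minimal discriminant.

We need one known fact; compare [Lo]. Suppose $\nu>0$ and the reduction is additive. Then $E$ is the twist of a Tate curve by the character of an Eisenstein polynomial $Y^2+\alpha_1Y-\alpha_2$, of discriminant $\theta$. So $E$ has a model
$$y^2+\alpha_1xy=x^3+\alpha_2x^2+\theta^2a_4(q)x+\theta^3a_6(q).$$
This model is minimal, of type $\mathrm I_n^*$ with $n\ge1$, and has $\Theta=6v(\theta)$. Since $f=2v(\theta)$, Ogg's formula gives
$$n+4=\tfrac23\Theta+\nu.\tag{2}$$
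In particular, $\nu=0$ for all other additive types.

### 2.3. The immediate cases

**The case $\varepsilon\in\{2,3,4,8,9,10\}$.** Here $M=\varepsilon$, since $6\nmid\varepsilon$. By Lemma 2, $v(a_i)\ge i\varepsilon/12$ for all $i$, and in the six respective cases
$$v(a_6)=1,\quad v(a_4)=1,\quad v(b_6)=2,\quad v(b_6)=4,\quad v(a_4)=3,\quad v(a_6)=5.$$
For $p=2$, the statements about $b_6$ use that an even $v(a_6)$ is at least $2v(a_3)$.

Tate's algorithm gives the stated types, with $f=2+v(\Delta)-\varepsilon$. For IV and IV\*, we have $c=3$ exactly when $Y^2+a_3Y-a_6$ has a root in $K$, that is, when $C$ is a square.

**The case $p$ odd, $\varepsilon\in\{0,6\}$.** The centre condition forces $\Theta=\varepsilon$. So $E$ is semistable, or is a ramified twist of a semistable curve. In the latter case it has type $\mathrm I_\nu^*$ and $f=2$.

For $n=0$, the value of $c$ follows from Hensel's lemma. For $n>0$, Tate's final model $y^2=x^3+a_2x^2+a_4x+a_6$ has
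$$\Delta\sim16a_2^2(a_4^2-4a_2a_6),\qquad c_6\sim-64a_2^3.$$
Tate's criterion for $c=4$ is that $a_6$ be a square ($n$ odd), or that $a_4^2-4a_2a_6$ be a square ($n$ even). This says that $\Delta c_6^n$ is a square.

From now on $p=2$. Either hypothesis on $r$ implies:
$$\text{if }\varepsilon\in\{0,6\}\text{ and }\Theta>\varepsilon,\text{ then }d_8>\tfrac23\varepsilon.\tag{3}$$

**The case $\varepsilon=0$.** Suppose $\Theta>0$. Since $c_4\equiv a_1^4$, we get $\pi\mid a_1$. Then $\Delta\equiv a_3^4$ gives $\pi\mid a_3$. The definitions of $A^\circ$ and $C^\circ$ give $\pi\mid a_2,a_6$, and (3) gives $\pi\mid a_4$. This contradicts Lemma 2. So $\Theta=0$ and $E$ is semistable.

**The case $\varepsilon=6$.** The valuations of $b_2,b_4,b_6,b_8$ are at least $2,3,4,4$, so $\Theta\ge8$. By (3), $d_8>4$. Hence
$$v(a_4)\ge3,\qquad M=\min(2d_6,\tfrac32d_8,2d_2+d_8)\ge 6.$$
Tate's cubic is the reduction of $X^3+(a_2/\pi)X^2+a_6/\pi^3$.

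If $d_6=3$, this cubic is separable. The type is $\mathrm I_0^*$, we have $M=6$, and all the assertions follow.

Otherwise $d_6\ge4$ and $d_2=v(a_2)=1$. The type is $\mathrm I_n^*$ for some $n\ge1$, and $M=\min(2d_6,2+d_8)$. It remains to compute this $n$ and $c$.

### 2.4. The index n

Tate's subprocedure translates $y$, and translates $x$ by multiples of $\pi^2$. It ends with a model based at some $r_*\in K$, with
$$v(a_1^*)\ge1,\quad v(a_2^*)=1,\quad v(a_3^*)\ge\tfrac{n+3}2,\quad v(a_4^*)\ge\tfrac{n+4}2,\quad v(a_6^*)\ge n+3.$$
Equality holds for $a_3^*$ if $n$ is odd, and for $a_4^*$ if $n$ is even. Hence
$$v(b_8^*)=n+4,\qquad v(b_2^*)\ge2,\qquad v(b_4^*)\ge\tfrac{n+5}2,\qquad v(b_6^*)\ge n+3.$$
We claim that
$$d_8(r_*)=n+4-\nu.\tag{4}$$

For $\nu>0$ this follows from (2). For $\nu=0$ we must show $v(\Delta)\ge\frac32(n+4)$. In
$$\Delta=-b_2^{*2}b_8^*-8b_4^{*3}-27b_6^{*2}+9b_2^*b_4^*b_6^*,$$
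the last three terms have valuation greater than $\frac32(n+4)$. If the claim failed, we would have $v(\Delta)=2v(b_2^*)+n+4$ and $4v(b_2^*)<n+4$. Then $v(c_4)=2v(b_2^*)$ and $v(j)<0$, a contradiction. This proves (4).

Put $z=r-r_*$, so $v(z)\ge2$. Translating back to $r$ gives
$$C=\tfrac14(a_3^*+a_1^*z)^2+(z^3+a_2^*z^2+a_4^*z+a_6^*).\tag{5}$$

*Case 1: $2v(z)+1<n+3$.* The second bracket in (5) is $\sim a_2^*z^2$. Its valuation is odd and less than $2v(a_3^*+a_1^*z)$. So $d_6=2v(z)+1$.

By (1), $d_8(r_*)\ge\min(d_8,4v(z))$. Equality holds if $d_8\ne4v(z)$, and by Lemma 1 it also holds if $r$ is a centre. Since $4v(z)=2d_6-2$, either hypothesis on $r$ gives equality. Thus $d_8(r_*)=M-2$.

*Case 2: $2v(z)+1\ge n+3$.* Now (5) gives $d_6\ge n+3$. Both $4v(z)$ and $2d_6-2$ are at least $2n+4$, which exceeds $d_8(r_*)$. By (1), $d_8=d_8(r_*)$, and again $d_8(r_*)=M-2$.

With (4), we obtain $n=\nu+M-6$. Ogg's formula gives
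$$f=v(\Delta)-n-4=2+\Theta-M.$$

### 2.5. The Tamagawa number

The conic in the theorem is $y^2=F(x)-(x-r)^3$. In the coordinates of the final model it is
$$y^2+a_1^*xy+a_3^*y=(a_2^*+3z)x^2+(a_4^*-3z^2)x+(a_6^*+z^3).$$
Suppose $3d_6>2n+9$. In both cases above this gives $3v(z)>n+3$, and hence $2v(z)>(n+4)/2$. So the terms in $z$ do not affect Tate's final separable quadratic $\bar q$, which splits exactly when $c=4$.

If $n$ is odd, scale $x$ and $y$ by $\pi^{(n+3)/2}$. If $n$ is even, scale $x$ by $\pi^{(n+2)/2}$ and $y$ by $\pi^{(n+4)/2}$. After dividing by $\pi^{n+3}$ and homogenising, the conic takes the form
$$q(U,Z)+\pi V(uV+\beta U+\gamma Z)=0,$$
where $q$ lifts $\bar q$, $u\in\mathcal O^\times$ and $\beta,\gamma\in\mathcal O$.

If $\bar q$ splits, Hensel's lemma gives a point with $V=0$. If it does not, a primitive solution has $\pi\mid U,Z$ and $V$ a unit. The left side then has valuation 1, which is impossible. This proves the criterion.

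If $3d_6\le2n+9$, then $d_6<n+3$, so we are in Case 1. When $\partial(x)$ is odd, $x^\circ$ is well defined up to $\sim$. Thus $A^\circ\sim a_2^*$ and $C^\circ\sim a_2^*z^2$. As $p=2$, adding to $r$ an element whose square is $\sim C^\circ/A^\circ$ increases $v(z)$. The computations of $d_6$ from (5) use only $v(z)\ge2$, so they remain valid, and the required inequality eventually holds. ∎

## 3. Proof of Theorem B

### 3.1. A point of order 2

For odd $p$, the point $r=0$ is a centre because $C=0$. Lemma 2 then gives the claim.

Let $p=2$. We have $v(\Delta)=w+3v(b)$ and $j=(\tau+16)^3/\tau$, where $\tau=16D/b$. Hence $\nu=\max(0,-2w,-w')$.

**Rows (i) and (iii).** At $r=0$ we have $(A,B,C)=(a,b,0)$. In these rows $w\le12e$, so
$$d_6=\infty,\qquad d_8=2v(b)-\nu.$$
If $v(a^2)<v(4b)$, then also $2d_2=v(b)+w-2s$.

In (i) we have $w<4e$, so this last formula applies. It gives
$$2d_2+d_8=\Theta-2s,\qquad d_8-4d_2=4s-2w-\nu\ge0.$$
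If $w\le0$, then $r$ is a centre. If $w>0$, then $2d_2+d_8$ is strictly the smallest term. So $M=\Theta-2s$, $\varepsilon=6d_2$ and $n=4s-2w$. The integer $d_2$ is odd exactly when $s>0$. The conic has a point because $C=0$.

In (iii), $d_8=2v(b)\equiv2\pmod4$, so $r$ is a centre. Moreover $2d_2\ge v(b)$. This follows from $w\ge2s$ if $v(a^2)<v(4b)$, and from $d_2\ge v(a)$ otherwise. So $M=\varepsilon=3v(b)$.

**Rows (ii), (iv) and (v).** Here $v(D)>v(4b)$, that is, $w'<6e$. In (ii) this follows from $w'<4e$. In (iv) and (v) it holds because $v(D)$ is odd and $v(b)$ is even.

At $r=-a/2$ we have
$$A=-a/2,\qquad B=-D/4,\qquad C=AB,\qquad \psi(r)=B(4A^2-B).$$
Put $\alpha=v(4A)$. Since $v(b)=2v(A)$, we find
$$v(\Delta)=6\alpha-w',\qquad d_2=\alpha-s',\qquad d_6\ge v(C)=3\alpha-w',$$
and, if $w'\ne4e$,
$$v(\psi(r))=4\alpha-\max(w',\,2w'-4e).\tag{6}$$

In (ii) with $w'\le0$, we have $\Theta=6\alpha$, and $r$ is a centre with $d_8=4\alpha$. In (ii) with $w'>0$, the term $2d_2+d_8=6\alpha-w'-2s'$ is strictly the smallest. In both cases $M=\Theta-2s'$, $\varepsilon=6d_2$ and $n=4s'-w'$.

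If moreover $w'<s'$, then $3d_6-9d_2\ge9s'-3w'>2n$. The conic corresponds to the quaternion algebra $(A,B^2-4AC)$. Now $B^2-4AC=A^2D\,(1-B/(4A^2))$. The last factor is a square, because $v(B/(4A^2))=4e-w'>2e$. So the algebra is $(-2a,D)$.

In (iv) and (v), $w'$ is odd and $2s'<w'<6e$. By (6), $r$ is a centre. All three terms defining $M$ are at least $6\alpha-2w'$.

- If $\alpha$ is even, then $v(C)$ is odd, and $2d_6$ attains this value.
- If $\alpha$ is odd, then $s'=2e$, and $2d_2+d_8$ attains it.

Thus $f=2+w'$ and $\varepsilon=6\alpha-\max(6s',2w')$. If $w'\le3s'$, then $s'>0$, so $d_2$ is odd, and we get (iv). Otherwise $s'<2e$, so $\alpha$ is even, and we get (v).

**Row (vi).** Here $w$ is even and $0\le w\le12e$. At $r=0$ we have $d_8=2v(b)$, while $\frac23\Theta=2v(b)+\frac23w$. At non-centres $d_8$ is a multiple of 4, so at most $2e$ steps are needed.

Let $K=\mathbb Q_2$, and note that $\psi(r)=4r^2(r^2+ar+b)-(r^2-b)^2$. For $r=2^{v(b)/2}$ this has valuation at least $2v(b)$, and more if $w>0$. So this $r$ is a centre when $w\le6$.

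For $w'=0$ or $2$, formula (6) shows that $-a/2$ is a centre. For $w'=4$, the leading terms of $4A^2$ and $B$ cancel, since $k=\mathbb F_2$. Then $4\alpha-4<d_8<4\alpha$, so $-a/2$ is again a centre.

### 3.2. A point of order 3

Put $\tau=a^3/b-27$. Then $\Delta=b^4\tau$ and $j=(\tau+27)(\tau+3)^3/\tau$.

If $w<0$, scale so that $a=1$. If $w\ge0$, scale so that $v(b)\in\{0,1,2\}$; then $3v(a)\ge v(b)$. The first two assertions are read directly from Tate's algorithm. If $v(b)=0$, $w>0$ and $p\ne3$, then $c_4=a(a^3-24b)$ is a unit, so the type is $\mathrm I_w$. The case $v(b)=w=0$ is good reduction.

Let $p=3$, $v(b)=0$ and $w>0$, so that $v(a)>0$. The formula for $j$ gives $\nu=\max(0,w-6e)$. Here $4F=4x^3+(ax+b)^2$. By Hensel's lemma, $v(F(r))>0$ exactly when $r=-z^2$ with $2z^3\equiv b\pmod\pi$. For such $z$,
$$4F(-z^2)=-\varphi(z)\,(2z^3-az^2+b),\tag{7}$$
and the last factor is $\sim2b$. Lemma 1 completes the proof. ∎

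**Corollary 3.** *A curve $y^2+axy+by=x^3$ over a number field has global Tamagawa number 1 if and only if, over every non-archimedean completion $K$, we have $w\ge0$ and $3\mid v(b)$, and after scaling to $v(b)=0$ one of the following holds:*

- *the reduction is semistable, and either $\nu\le1$, or $\nu$ is odd and $-3$ is not a square;*
- *$p=3$ and $\varepsilon\equiv\pm2\pmod{12}$;*
- *$p=3$, $\varepsilon\equiv\pm4\pmod{12}$, and $-2b\varphi(z)$ is not a square for a maximising $z$;*
- *$p=3$, $\varepsilon\equiv6\pmod{12}$, $\nu=0$, and $\varphi$ has no root in $K$.*

*Proof.* Combine Theorems A and B with (7). When $v(b)=0$, $w\ge0$ and $\nu>0$, the element $-c_6=b^2\bigl(4\tau^2-3(\tau-3)^2\bigr)$ is $-3$ times a square. So multiplicative reduction is split exactly when $-3$ is a square. ∎

## 4. The inequalities in Theorem C

Put $S=f-2$. It is zero for $p\ge5$. Suppose $E(K)$ has a point of prime order $\ell\ne p$. Then inertia acts unipotently on $E[\ell]$, so wild inertia acts trivially and $S=0$. We may therefore assume that $p\le3$ and that $T$ is a $p$-group.

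### 4.1. Local heights

Let $\lambda$ be the Néron local height, normalised as in [S1, VI.1]. It does not depend on the equation.

**Distribution.** For an isogeny $\phi$ with kernel $H$, and for $P\notin H$,
$$\lambda(\phi P)=\sum_{Q\in H}\lambda(P+Q).\tag{8}$$
This standard relation can be checked over a finite extension. For good reduction, $\lambda$ is the intersection number with the zero section, and (8) is the projection formula. For a Tate curve,
$$\lambda(u)=\tfrac12B_2\bigl(v(u)/v(q)\bigr)v(q)+v(1-u)\qquad(0\le v(u)<v(q)).$$
There (8) follows from the distribution relations for $1-u$ and for the Bernoulli polynomial $B_2$.

Taking $\phi=[p]$ and letting $P\to O$ gives
$$\sum_{Q\in E[p]\setminus0}\lambda(Q)=e.$$
If $T$ is not cyclic, then $T/pT$ is the full $p$-torsion of $E/pT$. Hence
$$\sum_{P\in T\setminus pT}\lambda(P)=e.\tag{9}$$

**Values at rational points.** Use a minimal model, so $0<\varepsilon<12$. Put $n=0$ for types other than $\mathrm I_n^*$. Then $v(\Delta)=S+\varepsilon+n$.

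For $P\in E_0(K)$ we have $12\lambda(P)=v(\Delta)+6\max(0,-v(x(P)))$, by [S1, VI.4.1].

For $P\notin E_0(K)$, the difference $v(\Delta)-12\lambda(P)$ is known ([S2, Theorem 5.2]; see also [CPS]). It is $3,4,8,9$ for III, IV, IV\*, III\* respectively. For $\mathrm I_n^*$ it is $6$ on the near component and $6+3n/2$ on the two far components. The identity and near components form a subgroup of index 2 in the geometric component group.

Therefore, for $O\ne P\in E(K)$,
$$12\lambda(P)-S\ \begin{cases}\ge\varepsilon+n&\text{if }P\in E_0(K),\text{ with equality unless }P\in E_1(K),\\ =-n/2&\text{if }P\text{ is on a far component},\\ =n&\text{otherwise.}\end{cases}\tag{10}$$

### 4.2. The case p = 2

Suppose $T$ is not cyclic. The points of $T$ that are not on far components form a subgroup of index at most 2. So at most two thirds of the points of $T\setminus2T$ are on far components. By (10), the mean of $12\lambda-S$ on $T\setminus2T$ is at least
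$$\tfrac23\left(-\tfrac n2\right)+\tfrac13n=0.$$
Now (9) gives $\frac34|T|S\le12e$, as required.

Suppose $T$ is cyclic of order at least 4, and let $H=T[2]$. On $E/H$, the rational subgroups $T/H$ and $E[2]/H$ generate a non-cyclic group of order $|T|$. The conductor is an isogeny invariant, so the same bound holds.

### 4.3. The case p = 3, T not cyclic

For types IV and IV\*, at least a quarter of the points of $T\setminus3T$ lie in $E_0(K)$, and $\varepsilon\ge4$. For the other types, $T\subset E_0(K)$ and $\varepsilon\ge2$. In all cases the mean of $12\lambda-S$ on $T\setminus3T$ is at least 1. So (9) gives $\frac89|T|(S+1)\le12e$.

### 4.4. The case p = 3, T cyclic of order $3^m$

We may assume $S>0$. Then $E$ has potentially good reduction. So $\lambda\ge0$, and $\lambda(P+Q)\ge\min(\lambda(P),\lambda(Q))$, with equality when the two values differ. Tame extensions preserve $S/e$, so we may also assume $\zeta_3\in K$.

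Put $E^{(i)}=E/3^{m-i}T$. Let $H_i$ be the kernel of $E^{(i-1)}\to E^{(i)}$, and let $H_i'\subset E^{(i)}$ be the kernel of the dual isogeny. Both consist of rational points. Let $h_i$ be the sum of $\lambda$ over $H_i\setminus0$. By (8), the sum over $H_i'\setminus0$ is $e-h_i$, and the sum over $T\setminus3T$ is $h_m$.

By (10), every non-zero rational point of 3-power order on any $E^{(i)}$ has $12\lambda\ge S$. Hence
$$3^mS\le18h_m,\qquad S\le6(e-h_1).\tag{11}$$
If $h_m\le e/2$, the first inequality is the required bound.

Suppose $h_{i+1}>e/2$ for some $1\le i<m$. The two non-zero points of $H_{i+1}$ then have $\lambda>e/4$. The other six non-zero points of $E^{(i)}[3]$ have $\lambda<e/4$. These six form a set $\pm Q+H_{i+1}$, so they all have the same height.

Since $T$ is cyclic, $H_i'\ne H_{i+1}$. It follows that $e-h_{i+1}=3(e-h_i)$, and in particular $h_i>e/2$.

So if $h_m>e/2$, descending induction gives $e-h_1<e/(2\cdot3^{m-1})$. The second inequality in (11) then gives $S<9e/3^m$. ∎

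## 5. Equality in Theorem C

### 5.1. The groups $\mathbb Z/2^m$ and $\mathbb Z/2^{m-1}\times\mathbb Z/2$, for $m\ge2$

Choose a ramified quadratic extension $L/K$ and a uniformiser $u$ of $L$ as follows.

- For $m=2$, take $K=\mathbb Q_2$ and $u=\sqrt2$.
- For $m\ge3$, let $\zeta$ be a root of unity of order $2^{m-1}$. Take $L=\mathbb Q_2(\zeta)$, $K=\mathbb Q_2(\zeta+\zeta^{-1})$ and $u=1+\zeta$. Then $e=2^{m-3}$.

In both cases $u/\bar u$ is a root of unity of order $2^{m-1}$. Put $q=u\bar u$, and let $E$ be the twist by $L$ of the Tate curve $E_q$. Then
$$E(K)=\{x\in L^\times:x\bar x\in q^{\mathbb Z}\}/q^{\mathbb Z}.$$
Since $u^2=q\,u/\bar u$, the class of $u$ has order $2^m$.

The conductor exponent is $2v_L(u-\bar u)$. This is 6 for $m=2$ and 4 for $m\ge3$, so $S=16e/2^m$. The isogeny in §4.2 gives equality for $\mathbb Z/2^{m-1}\times\mathbb Z/2$.

### 5.2. The groups $\mathbb Z/3$ and $(\mathbb Z/3)^2$

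By Theorem B, the curve $y^2+3y=x^3$ over $\mathbb Q_3$ has $f=5$.

Over $\mathbb Q_3(\pi)$ with $\pi^2=-3$, the curve $y^2+\pi xy+\pi y=x^3$ has $f=4$. Its discriminant $10\pi^6$ is a cube, and $\zeta_3\in K$, so Galois acts on $E[3]$ through a 2-group. The action is also unipotent, hence trivial.

### 5.3. Setup for the remaining groups

We construct the field together with the curve, by treating $\pi$ as a variable. Let $W$ be the ring of Witt vectors of $\mathbb F_{p^2}$. Weierstrass preparation gives the following fact.

(∗) *If $g\in W[[\pi]]$ satisfies $g\equiv p\pmod\pi$ and $g\not\equiv0\pmod p$, then $W[[\pi]]/(g)$ is the ring of integers of a $p$-adic field. It has uniformiser $\pi$, and $e=\operatorname{ord}_\pi(g\bmod p)$.*

We use Weierstrass equations with all $a_i$ divisible by $\pi$. The coefficients of the formal group law are isobaric polynomials in the $a_i$, so they tend to zero $\pi$-adically. After any specialisation to an elliptic curve over a complete discretely valued field, $t=-x/y$ identifies $E_0(K)$ with $\mathcal O$ under this law (compare [KP]). To see this, rescale the equation by $\pi^{1/6}$, which moves $E_0(K)$ into the usual formal group.

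Write $[p](t)=t\,G(t^{p-1})$. Then
$$G=2-a_1X-2a_2X^2+\cdots\quad(p=2),\qquad G=3-8a_2X+\cdots\quad(p=3,\ a_1=a_3=0).$$
We use two families over $W[[\pi,\xi]]$.

**For $p=2$**, choose $\theta\in W$ with residue outside $\mathbb F_2$, and take
$$y^2+\pi\xi\,xy+\pi^2y=x(x-\pi)(x-\theta\pi),\qquad P=(0,0),\quad Q=(\pi,0).$$
The tangent slopes at $P$ and $Q$ are the units $\theta$ and $(1-\theta)/(1+\xi)$. So $t(2P)$ and $t(2Q)$ lie in $W[[\pi,\xi]]$.

**For $p=3$**, take
$$y^2=x^3+\pi\xi x^2+\pi^2(x+1)^2,\qquad P=(0,\pi),$$
and let $Q$ be the point with $t(Q)=1$. Here $2P=(-\pi\xi,-\pi(1-\pi\xi))$, and
$$t(3P)=\frac{4\xi(1-\pi\xi)}{4(2-\pi\xi)(1-\pi\xi)+\pi\xi^3},$$
which is $\xi$ times a unit.

### 5.4. The groups $\mathbb Z/3^m$, for $m\ge2$

Set $\xi=1$ in the second family, and put $t_i=t(3^iP)$. Then $t_1$ is a unit and $t_{i+1}=t_iG(t_i^2)$.

The coefficients of $G$ beyond the linear one are divisible by $\pi^2$. So, modulo 3, induction gives
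$$\operatorname{ord}_\pi G(t_i^2)=1+2\operatorname{ord}_\pi t_i=3^{i-1}.$$
Apply (∗) to $g=G(t_{m-1}^2)$. We obtain a field with $e=3^{m-2}$. In it $t_m=0$, while $t_{m-1}\ne0$ because $G(0)=3$. So $P$ has order $3^m$.

The curve has type IV and $v(\Delta)=5$. Hence $S=1=9e/3^m$.

### 5.5. The remaining non-cyclic groups

Let $T=\mathbb Z/p^m\times\mathbb Z/p^l$ with $m\ge2$, where $l\ge2$ if $p=2$ and $l\ge1$ if $p=3$.

Consider any specialisation, of characteristic 0 or $p$, with $v(\pi)=1$ and $v(\xi)>0$.

- For $p=2$, we have $v(\Delta)=8$ and type $\mathrm I_0^*$. The points $P,Q$ generate $E(K)/E_0(K)\cong(\mathbb Z/2)^2$.
- For $p=3$, we have $v(\Delta)=6$ and type IV. Also $P\notin E_0$, $Q\in E_0\setminus E_1$, and $3P,3Q\in E_1$. So $P,Q$ generate a subgroup $(\mathbb Z/3)^2$ of $E(K)/E_1(K)$.

In particular, $\langle P,Q\rangle$ is never cyclic.

Put $X_1=t(p^{m-1}P)^{p-1}$ and $X_2=t(p^{l-1}Q)^{p-1}$. Form the divided difference
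$$J=\frac{G(X_1)-G(X_2)}{\pi(X_1-X_2)}\in W[[\pi,\xi]],$$
expanded term by term. The displayed expansions of $G$ show that $J\equiv\xi\pmod{(p,\pi)}$. So $J=0$ has a solution $\xi\in(p,\pi)W[[\pi]]$. Substitute it. Then
$$g:=G(X_1)=G(X_2)\in W[[\pi]],\qquad g\equiv p\pmod\pi.$$

If $g$ vanished modulo $p$, then $P$ and $Q$ would generate a finite non-cyclic $p$-group on an elliptic curve over $\mathbb F_{p^2}((\pi))$. This is impossible in characteristic $p$. So (∗) applies and gives a $p$-adic field $K$.

Over $K$, the points $p^{m-1}P$ and $p^{l-1}Q$ have order exactly $p$, since $G(0)=p\ne0$. If $X_1=X_2$, then $J=0$ would give $G'(X_1)=0$. This is impossible, because $[p]$ is étale in characteristic 0. So the two points are independent, and $\langle P,Q\rangle\cong T$.

Finally apply (10) on $T\setminus pT$.

- For $p=2$, every point has $12\lambda=S$.
- For $p=3$, three quarters of the points have $12\lambda=S$, and the rest have $12\lambda=S+4$.

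In both cases (9) gives equality in Theorem C. ∎
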